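\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\PQSym}{\mathbf{PQSym}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\Park}{\operatorname{Park}}
\newcommand{\letters}{\operatorname{alph}}

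\title{Inversion of packed words and a self-dual basis of\\ Word Quasisymmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mlodecki constructed an explicit bidendriform isomorphism between the Hopf algebra WQSym and its dual. It is not symmetric and it does not extend the self-duality of the algebra of permutations. He asked whether the inversion of permutations has a generalization to packed words which yields such an isomorphism. We give one, by cutting a word after the last occurrence of each letter. We also give closed formulas for two dual bases with structure constants $0$ and $1$, which are exchanged by this inversion. The resulting isomorphism is symmetric, is defined over the integers, extends the classical one on permutations, and respects an infinite family of operations refining the bidendriform structure. Our basis of WQSym consists of signed sums of words, and we prove that signs cannot be avoided. Finally, the inversion and the basis are shown to be compatible with the passage from packed words to parking functions.
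\end{abstract}

\section*{Introduction}

The Malvenuto--Reutenauer algebra $\FQSym$ of permutations \cite{MR,DHT} is self-dual in the simplest possible way. It has two dual bases whose structure constants are $0$ or $1$. In one the product shuffles positions, in the other it shuffles values, and the map $\sigma\mapsto\sigma^{-1}$ exchanges them.

When letters may be repeated, permutations become packed words and $\FQSym$ becomes Hivert's algebra $\WQSym$ \cite{Hiv}. Positions and values no longer play the same role. Bergeron and Zabrocki \cite{BZ} proved that $\WQSym$ is free and cofree. Novelli and Thibon \cite{NT06} proved that it is a bidendriform bialgebra, so that it is self-dual by Foissy's rigidity theorem \cite{Foi}. Explicit Hopf self-dualities were later found by Vargas \cite{Var} and, by counting pictures between double posets, by Foissy and Patras \cite{FP}. They do not respect the bidendriform structure.

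The first explicit bidendriform isomorphism $\WQSym^*\to\WQSym$ is due to Mlodecki \cite{Ml}. It matches two bases built recursively from decorated forests. Several features of $\FQSym$ are lost in this construction. The two bases are not dual to each other, the matrix of the isomorphism is not symmetric in degree $4$, and its restriction to permutations is not the inversion \cite[Conclusion and Annexes]{Ml}. Mlodecki observed that the last defect can be repaired by treating permutations as a separate case. He left open the problem of generalizing the inversion to all packed words in a way which gives a bidendriform isomorphism.

In this paper we solve this problem, with new bases in place of the forest bases. We define the inverse $w^{-1}$ of any packed word $w$, and two dual $\ZZ$-bases $(\FF_w)$ of $\WQSym^*$ and $(\GG_w)$ of $\WQSym$ with structure constants $0$ or $1$, such that
\[
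\FF_w\longmapsto \GG_{w^{-1}}
\]
is a symmetric bidendriform isomorphism. On permutations it is the classical one. It also respects one product and one coproduct for each shuffle. The rigidity theorem does not provide an isomorphism with this last property, and we do not use it.

Three earlier ideas lie behind the construction. Splitting a product into operations indexed by shuffles comes from Ronco's shuffle bialgebras \cite{Ron}. Our encoding makes packed words resemble the uniform block permutations of Aguiar and Orellana \cite{AO}, whose algebra is self-dual through inversion. Our changes of basis are modelled on Chen's identity for iterated integrals and on Lazard elimination (see \cite{Reu}).

\bigskip

Section~\ref{s:back} recalls the bases $\QQ$ and $\RR$ and introduces the refined operations. Section~\ref{s:dec} is purely combinatorial: we decompose a word into connected components and define its inverse (Definition~\ref{d:inv}).

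In Section~\ref{s:bases} we construct the bases $\FF$ and $\GG$ and compute their products and coproducts. Section~\ref{s:iso} contains the main result (Theorem~\ref{t:main}). We also prove there that no self-dual $\ZZ$-basis with nonnegative structure constants consists of positive sums of words (Theorem~\ref{t:signs}).

Finally, in Section~\ref{s:park} we extend the inversion to parking functions, so that one involution and one basis serve for the three algebras $\FQSym\subset\WQSym\subset\PQSym^*$ (Theorem~\ref{t:park}).

\section{Background}\label{s:back}

\subsection{Bidendriform bialgebras}

We work over the ring $\ZZ$ of integers. Our bases and isomorphisms therefore exist over every commutative ring. Duals are graded duals.

In a \textbf{bidendriform bialgebra}, the product and the reduced coproduct split in positive degree as $\prec+\succ$ and $\Delta_\prec+\Delta_\succ$, subject to the axioms of \cite{Foi}. We shall not need these axioms. A \textbf{bidendriform isomorphism} is a graded linear bijection preserving the unit and the four operations. It is in particular an isomorphism of Hopf algebras.

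\subsection{Packed words}

Letters are positive integers, and $[k]=\{1,\dots,k\}$. For a word $w$, we denote by $|w|$ its length, by $\letters(w)$ its set of letters, and by $w|_S$ the subword of the letters belonging to $S$. If $f$ is an injective map on letters, $f(w)$ is the relabelled word. Adding $p$ to each letter gives $w^{[p]}$. For a finite set $S$ of letters, $\iota_S$ is the increasing bijection from $[|S|]$ to $S$.

A word is \textbf{packed} if $\letters(w)=[k]$ for some $k\ge0$. In general we set $\pack(w)=\iota_{\letters(w)}^{-1}(w)$. A permutation $\sigma$ of $[k]$ is identified with the word $\sigma(1)\cdots\sigma(k)$. The empty word is $\epsilon$.

\begin{defi}
We denote by $\lambda(w)$ the word obtained from $w$ by keeping only the last occurrence of each letter. If $w$ is packed, $\lambda(w)$ is a permutation.
\end{defi}

\begin{ex}
$\lambda(231412524)=31524$.
\end{ex}

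\subsection{The Hopf algebra $\WQSym$ and its refined operations}

The algebra $\WQSym$ is graded by length. It has a basis indexed by packed words, where $\MM_u$ is the sum of all words $w$ with $\pack(w)=u$. The product is concatenation and
\[
\Delta(\MM_u)=\sum_{i=0}^{\max(u)}\MM_{u|_{\le i}}\otimes\MM_{\pack(u|_{>i})}.
\]
Write $u\le_* v$ if $u$ is obtained from the packed word $v$ as follows. Cut the sequence of occurrences of each letter into consecutive groups, then number all the groups by increasing letter and, for equal letters, from left to right. The words below $v$ form a Boolean lattice. Hence the basis $\QQ$ of \cite{BZ} and its dual basis $\RR$ are
\begin{equation}\label{e:QR}
\QQ_u=\sum_{v\ge_* u}\MM_v,\qquad
\RR_v=\sum_{u\le_* v}(-1)^{\max(u)-\max(v)}\,\MM_u^*.
\end{equation}
The $\QQ_\sigma$ indexed by permutations form the usual basis of $\FQSym\subset\WQSym$.

\begin{defi}\label{d:ops}
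A \textbf{split} is a pair $s=(S,T)$ of disjoint nonempty sets whose union is some $[k]$. We always write $p=|S|$, $q=|T|$ and $k=p+q$. For packed words $u,v$ with maxima $p,q$, set
\[
u\circ_s v=\iota_S(u)\,\iota_T(v),\qquad
\QQ_u\cdot_s\QQ_v=\QQ_{u\circ_s v},\qquad
\RR_u\cdot_s\RR_v=\sum_w\RR_w .
\]
The sum runs over the words $w$ of the shuffle $u\shuffle v^{[p]}$ such that the letters $1,\dots,p$ occupy the positions $S$ in $\lambda(w)$. Both products are zero if the maxima of $u,v$ are not $p,q$. On each of $\WQSym$ and $\WQSym^*$, the coproduct $\Delta_s$ is the transpose of the product $\cdot_s$ of the other.
\end{defi}

We use the bidendriform structure of \cite{NT06}, which reads as follows in these bases \cite[Section~1.3]{Ml}. The product $\QQ_u\QQ_v$ is the sum of all $\QQ_{u\circ_s v}$, and $\prec$ keeps the terms whose maximum comes from $u$. The product $\RR_u\RR_v$ is the sum over $u\shuffle v^{[p]}$, and $\prec$ keeps the terms whose last letter comes from $u$. The half-coproducts are the transposes of the half-products. Since $w$ and $\lambda(w)$ end with the same letter, we have on both sides
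\begin{equation}\label{e:half}
\prec\;=\sum_{s:\,k\in S}\cdot_s\,,\qquad
\succ\;=\sum_{s:\,k\in T}\cdot_s\,,\qquad
\Delta_\prec=\sum_{s:\,k\in S}\Delta_s,\qquad
\Delta_\succ=\sum_{s:\,k\in T}\Delta_s .
\end{equation}

\section{Decomposition through last occurrences}\label{s:dec}

A packed word has more positions than values, but it has as many last occurrences as values. We shall exchange these two sets, and carry the remaining letters along in connected pieces.

\subsection{Segments and components}

\begin{defi}
Let $w$ be a word with $\lambda(w)=a_1\cdots a_k$. Cutting $w$ after each last occurrence gives
\begin{equation}\label{e:seg}
w=(w_1a_1)(w_2a_2)\cdots(w_ka_k),\qquad \letters(w_i)\subseteq\{a_i,\dots,a_k\}.
\end{equation}
The factors $w_ia_i$ are the \textbf{segments} of $w$, and the final letter of a segment is its \textbf{head}.
\end{defi}

Conversely, for distinct letters $a_1,\dots,a_k$, any product of the form \eqref{e:seg} satisfies $\lambda(w)=a_1\cdots a_k$ and has the displayed factors as segments.

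\begin{defi}
A subset of $\letters(w)$ is \textbf{closed} if each segment has either all or none of its letters in it. Closed sets are stable under union and complement. The minimal nonempty ones therefore partition $\letters(w)$, and we call them the \textbf{components} of $w$. A word with exactly one component is \textbf{connected}.
\end{defi}

\begin{ex}\label{x:comp}
The word $w=(23)(141)(25)(2)(4)$ has components $\{2,3,5\}$ and $\{1,4\}$. Its restrictions to them are the connected words $(23)(25)(2)$ and $(141)(4)$.
\end{ex}

\begin{lem}\label{l:merge}
Let $u^1,\dots,u^r$ be words with disjoint alphabets, and let $\rho$ be a shuffle of $\lambda(u^1),\dots,\lambda(u^r)$. There is a unique word $w$ with $\lambda(w)=\rho$ such that, for all $j$, the set $\letters(u^j)$ is closed in $w$ and $w|_{\letters(u^j)}=u^j$. Its segments and its components are those of the $u^j$. We call it the \textbf{merge} of $u^1,\dots,u^r$ along $\rho$.
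\end{lem}

\begin{proof}
Concatenate the segments of all the $u^j$, in the order in which their heads appear in $\rho$. A letter of a segment of $u^j$ equals the head or comes after it in $\lambda(u^j)$, hence also in $\rho$. The result $w$ is thus of the form \eqref{e:seg}. So $\lambda(w)=\rho$ and $w$ has the given segments. A set is then closed in $w$ if and only if its intersection with each $\letters(u^j)$ is closed in $u^j$. This proves existence and the claim on components.

If $C$ is closed in a word $w$, then $w|_C$ is the concatenation of the segments of $w$ with head in $C$. This concatenation has the form \eqref{e:seg}, so these are the segments of $w|_C$. Thus the $u^j$ determine the segments of $w$, and $\rho$ determines their order.
\end{proof}

The \textbf{shape} of a word is its class up to injective relabelling. Given a shape with $r$ distinct letters and a word $\rho$ of length $r$ without repetition, exactly one word $u$ of this shape has $\lambda(u)=\rho$.

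\begin{defi}
A \textbf{decorated partition} of $[k]$ is a set partition in which each block $C$ carries a connected shape with $|C|$ distinct letters. The \textbf{code} of a packed word $w$ is the pair $(\sigma,D)$, where $\sigma=\lambda(w)$ and $D$ is the partition into components, each $C$ being decorated by the shape of $w|_C$.
\end{defi}

\begin{lem}\label{l:code}
The code is a bijection from packed words of maximum $k$ to pairs consisting of a permutation and a decorated partition of $[k]$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:merge}, $w$ is the merge along $\sigma$ of its restrictions $w|_C$ to the components, and these restrictions are connected. Moreover $\lambda(w|_C)=\sigma|_C$. Conversely, given $(\sigma,D)$, each block $C$ determines a unique word $u^C$ with the prescribed shape and with $\lambda(u^C)=\sigma|_C$. The merge of the $u^C$ along $\sigma$ is the unique word with code $(\sigma,D)$.
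\end{proof}

\subsection{The inverse of a packed word}

An injective map acts on a decorated partition by moving each block together with its decoration.

\begin{defi}\label{d:inv}
The \textbf{inverse} $w^{-1}$ of the packed word $w$ with code $(\sigma,D)$ is the packed word with code $(\sigma^{-1},\sigma^{-1}(D))$.
\end{defi}

\begin{ex}
In Example~\ref{x:comp} we have $\sigma=31524$ and $\sigma^{-1}=24153$. The components are sent to $\{1,3,4\}$ and $\{2,5\}$, which appear in $\sigma^{-1}$ in the orders $413$ and $25$. The two connected words are therefore relabelled as $(34)(31)(3)$ and $(252)(5)$. Merging them along $\sigma^{-1}$ gives
\[
(231412524)^{-1}=(252)(34)(31)(5)(3).
\]
\end{ex}

\begin{prop}
Inversion is an involution on packed words. It preserves the length, the maximum and the multiset of multiplicities of the letters. On permutations it is the usual inversion.
\end{prop}

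\begin{proof}
Applying Definition~\ref{d:inv} twice gives back $(\sigma,D)$. The multiset of multiplicities depends only on the decorations, and it determines the length and the maximum. Finally, permutations are the packed words without repeated letter, and for them $w=\lambda(w)$.
\end{proof}

\begin{rem}
Regard $(\sigma,D)$ as an arrow from $\sigma^{-1}(D)$ to $D$. Packed words then form a groupoid, with $(\sigma,D)(\tau,\sigma^{-1}(D))=(\sigma\tau,D)$. It contains the symmetric groups, and $w^{-1}$ is the inverse of $w$ in it.
\end{rem}

We now show that inversion turns merging into concatenation.

\begin{defi}\label{d:vee}
Let $s=(S,T)$ be a split and let $u,v$ be packed words with maxima $p,q$. Let $\rho$ be the shuffle of $\lambda(u)$ and $\lambda(v)^{[p]}$ in which $\lambda(u)$ occupies the positions $S$. We denote by $u\vee_s v$ the merge of $u$ and $v^{[p]}$ along $\rho$.
\end{defi}

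\begin{lem}\label{l:key}
We have $(u\vee_s v)^{-1}=u^{-1}\circ_s v^{-1}$.
\end{lem}

\begin{proof}
Let $(\alpha,D)$ and $(\beta,D')$ be the codes of $u$ and $v$. By Lemma~\ref{l:merge}, the code of $u\vee_s v$ is $(\rho,\,D\sqcup(D'+p))$, where $\rho(\iota_S(i))=\alpha(i)$ and $\rho(\iota_T(j))=p+\beta(j)$. Hence
\[
\rho^{-1}(i)=\iota_S\alpha^{-1}(i)\quad(i\le p),\qquad
\rho^{-1}(p+j)=\iota_T\beta^{-1}(j)\quad(j\le q).
\]
So the code of $(u\vee_s v)^{-1}$ consists of the concatenation $\iota_S(\alpha^{-1})\,\iota_T(\beta^{-1})$ and of the decorated partition $\iota_S\alpha^{-1}(D)\sqcup\iota_T\beta^{-1}(D')$. The concatenation of two words with disjoint alphabets is a particular merge. Therefore this is also the code of $\iota_S(u^{-1})\,\iota_T(v^{-1})$.
\end{proof}

\section{Two dual bases}\label{s:bases}

The product in the basis $\RR$ shuffles letters. We look for a basis in which it shuffles whole segments, while the coproduct keeps the same formula.

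\subsection{Dual: the basis $\FF$}

\begin{defi}
The \textbf{comb} of a word $w$ is the partial order on its positions generated by the following chains, each increasing from left to right: the positions of each segment, and the positions of the heads. Let $c(w,x)$ be the number of linear extensions of the comb along which one reads the word $x$. With the notation \eqref{e:seg},
\[
\sum_x c(w,x)\,x=\Big(\cdots\big((w_1a_1\shuffle w_2)\,a_2\shuffle w_3\big)\,a_3\cdots\shuffle w_k\Big)\,a_k .
\]
For a packed word $w$ we set $\FF_w=\sum_x c(w,x)\,\RR_x$.
\end{defi}

\begin{ex}
$\FF_{1222}=\RR_{1222}+\RR_{2122}+\RR_{2212}$ and $\FF_{2122}=\RR_{2122}+2\,\RR_{2212}$.
\end{ex}

\begin{lem}\label{l:tri}
In any linear extension of the comb of $w$, the heads remain the last occurrences. In particular $c(w,x)\ne0$ implies $\lambda(x)=\lambda(w)$. The family $(\FF_w)$ is a $\ZZ$-basis of $\WQSym^*$, and $\FF_\sigma=\RR_\sigma$ for every permutation $\sigma$.
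\end{lem}

\begin{proof}
All occurrences of $a_i$ lie in the first $i$ segments, and all positions of these segments are weakly below the $i$-th head in the comb. This gives the first assertion. It also shows that, in a linear extension, the $i$-th head comes no earlier than in $w$. Equality for all $i$ holds only for the left-to-right order. So $(\FF_w)$ is unitriangular with respect to $(\RR_w)$, when words are ordered by the sum of the positions of their last occurrences. Finally, the comb of a permutation is a chain.
\end{proof}

\begin{prop}\label{p:F}
Let $s$ be a split. For $u,v$ with maxima $p,q$ we have
\[
\FF_u\cdot_s\FF_v=\FF_{u\vee_s v},\qquad \Delta_s(\FF_{u\circ_s v})=\FF_u\otimes\FF_v .
\]
All other products $\FF_u\cdot_s\FF_v$ and all other coproducts $\Delta_s(\FF_w)$ are zero.
\end{prop}

\begin{proof}
Each word occurring in $\FF_w$ is a rearrangement of $w$. So the operations vanish when the maxima do not match $s$.

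The terms of $\FF_u\FF_v$ correspond to the linear extensions of the disjoint union of the combs of $u$ and $v^{[p]}$. By Lemma~\ref{l:tri}, the product $\cdot_s$ keeps those in which the heads appear in the order $\rho$ of Definition~\ref{d:vee}. Imposing this order on the heads turns the disjoint union into the comb of $u\vee_s v$. This proves the product formula.

Now let $w$ have maximum $k$. We have $\Delta_s(\RR_x)=\RR_{u'}\otimes\RR_{v'}$ if $x=u'\circ_s v'$, and $\Delta_s(\RR_x)=0$ if $x$ is not of this form. Thus $\Delta_s(\FF_w)$ is a sum over the linear extensions in which all letters of $S$ precede all letters of $T$.

Suppose that there is such an extension. By Lemma~\ref{l:tri}, $S=\{a_1,\dots,a_p\}$. The first $p$ segments lie weakly below the head $a_p$, so they contain only letters of $S$. By \eqref{e:seg}, the others contain only letters of $T$. Hence $w=u\circ_s v$ for some $u,v$.

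Conversely, if $w=u\circ_s v$, the first $|u|$ positions form a lower set of the comb of $w$. The orders induced on this set and on its complement are the combs of $u$ and $v$. The extensions in question are then exactly the concatenations of an extension of the first with an extension of the second.
\end{proof}

\subsection{Primal: the basis $\GG$}

Let $(\GG_w)$ be the basis of $\WQSym$ dual to $(\FF_w)$. Transposing Proposition~\ref{p:F} gives the following.

\begin{coro}\label{c:G}
Let $s$ be a split. For $u,v$ with maxima $p,q$ we have
\[
\GG_u\cdot_s\GG_v=\GG_{u\circ_s v},\qquad \Delta_s(\GG_{u\vee_s v})=\GG_u\otimes\GG_v .
\]
All other products $\GG_u\cdot_s\GG_v$ and all other coproducts $\Delta_s(\GG_w)$ are zero.
\end{coro}

This basis also has a closed formula, in which each segment is replaced by an iterated commutator.

\begin{defi}
For a letter $a$ and a word $z$, define a linear combination of words $B_a(z)$ by
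\[
B_a(\epsilon)=a,\qquad B_a(az)=a\,B_a(z),\qquad B_a(bz)=b\,B_a(z)-B_a(z)\,b\quad(b\ne a).
\]
With the notation \eqref{e:seg}, let $d(w,x)$ be the coefficient of $x$ in $B_{a_1}(w_1)\cdots B_{a_k}(w_k)$.
\end{defi}

\begin{prop}\label{p:G}
For every packed word $w$ we have $\GG_w=\sum_x d(w,x)\,\QQ_x$. In particular $\GG_\sigma=\QQ_\sigma$ for every permutation $\sigma$.
\end{prop}

\begin{ex}
For $w=(221)(2)$ the product is $[2,[2,1]]\,2$, so $\GG_{2212}=\QQ_{2212}-2\,\QQ_{2122}+\QQ_{1222}$.
\end{ex}

\begin{proof}
Let $\lambda(w)=\sigma=a_1\cdots a_k$. We must show that $\sum_x d(w,x)\,c(v,x)=\delta_{v,w}$.

Each term of $B_{a_j}(w_j)$ has the form $\pm\, y_ja_jy'_j$, where the letters of $y_j$ lie in $\{a_j,\dots,a_k\}$ and those of $y'_j$ in $\{a_{j+1},\dots,a_k\}$. Each term $x$ of the product therefore has $\lambda(x)=\sigma$, with segments $x_ja_j$ given by
\begin{equation}\label{e:xj}
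x_j=y'_{j-1}\,y_j\qquad(y'_0=y'_k=\epsilon).
\end{equation}
By Lemma~\ref{l:tri}, we need only consider words $v$ with $\lambda(v)=\sigma$.

Let $A$ be the free associative algebra on $[k]$. Identify such a word $v=(v_1a_1)\cdots(v_ka_k)$ with $v_1\otimes\cdots\otimes v_k\in A^{\otimes k}$. Let $e_i:A\to A^{\otimes k}$ be the inclusion of the $i$-th factor. For $1\le j\le k+1$, let $E_j:A\to A^{\otimes k}$ be the algebra morphism defined by
\[
E_j(a_m)=\sum_{j\le i\le m}e_i(a_m).
\]
Choosing $v$, together with a linear extension of its comb which reads $x$, amounts to saying from which $v_i$ each letter of $x_1,\dots,x_k$ comes. For an occurrence of $a_m$ in $x_j$ there are two constraints. We need $i\ge j$ since this occurrence precedes the $i$-th head, and $i\le m$ by \eqref{e:seg}. Hence
\[
\sum_v c(v,x)\,v=E_1(x_1)\cdots E_k(x_k).
\]
Together with \eqref{e:xj}, this gives
\[
\sum_{x,v}d(w,x)\,c(v,x)\,v=Z_1(w_1)\cdots Z_k(w_k),
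\]
where $Z_j(z)$ is obtained from $B_{a_j}(z)$ by replacing each term $y_ja_jy'_j$ with $E_j(y_j)E_{j+1}(y'_j)$.

We have $Z_j(\epsilon)=1$. Since $E_{j+1}(a_j)=0$, the two cases of the recursion for $B_{a_j}$ both give
\[
Z_j(bz)=E_j(b)\,Z_j(z)-Z_j(z)\,E_{j+1}(b)\qquad(b\in\{a_j,\dots,a_k\}).
\]
For these letters $E_j(b)=e_j(b)+E_{j+1}(b)$, and $E_{j+1}(b)$ commutes with the image of $e_j$. By induction on the length, $Z_j(w_j)=e_j(w_j)$. The product of these elements is $w$.
\end{proof}

\section{Isomorphism between $\WQSym^*$ and $\WQSym$}\label{s:iso}

\subsection{Main theorem}

\begin{theorem}\label{t:main}
Let $\Sigma:\WQSym^*\to\WQSym$ be the linear map defined by
\[
\Sigma(\FF_w)=\GG_{w^{-1}} .
\]
\begin{enumerate}
\item The map $\Sigma$ is a bidendriform isomorphism over $\ZZ$. More precisely, it commutes with $\cdot_s$ and $\Delta_s$ for every split $s$.
\item It is symmetric: $\langle\Sigma f,g\rangle=\langle\Sigma g,f\rangle$ for all $f,g\in\WQSym^*$.
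\item It extends the self-duality of $\FQSym$: $\Sigma(\RR_\sigma)=\QQ_{\sigma^{-1}}$ for every permutation $\sigma$.
\item In the dual bases $\FF$ and $\GG$, the product, the coproduct and their halves have all their structure constants in $\{0,1\}$.
\item In the bases $\QQ$ and $\RR$,
\[
\Sigma(\RR_u)=\sum_{v,w}d(w,u)\,d(w^{-1},v)\,\QQ_v,\qquad
\Sigma^{-1}(\QQ_u)=\sum_{v,w}c(w,u)\,c(w^{-1},v)\,\RR_v .
\]
Thus in each degree the matrix of $\Sigma^{-1}$ is symmetric, has nonnegative integer entries, and has determinant $\pm1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Sigma$ is graded and sends a $\ZZ$-basis bijectively onto a $\ZZ$-basis. Item~2 holds because $\langle\Sigma\FF_u,\FF_v\rangle=\delta_{u^{-1},v}$ and inversion is an involution.

Let $u,v$ have maxima $p,q$. By Proposition~\ref{p:F}, Lemma~\ref{l:key} and Corollary~\ref{c:G},
\[
\Sigma(\FF_u\cdot_s\FF_v)=\GG_{(u\vee_s v)^{-1}}=\GG_{u^{-1}\circ_s v^{-1}}=\Sigma(\FF_u)\cdot_s\Sigma(\FF_v).
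\]
For other maxima both ends vanish, since inversion preserves the maximum. So $\Sigma$ commutes with $\cdot_s$. By Item~2 it is its own transpose, so it commutes with $\Delta_s$ too. Item~1 now follows from \eqref{e:half}.

Item~3 follows from $\FF_\sigma=\RR_\sigma$ and $\GG_{\sigma^{-1}}=\QQ_{\sigma^{-1}}$. For Item~4, note that for fixed $u,v$ the split $s$ can be recovered from $u\vee_s v$, and also from $u\circ_s v$. So the products are multiplicity free in both bases, and the coproducts are their transposes. Finally, by duality $\RR_u=\sum_w d(w,u)\FF_w$ and $\QQ_u=\sum_w c(w,u)\GG_w$, which gives Item~5.
\end{proof}

\begin{ex}
We have $212^{-1}=212$, and $\Sigma$ matches the following products term by term:
\[
\FF_{212}\FF_1=\FF_{2123}+\FF_{2132}+\FF_{3212},\qquad
\GG_{212}\GG_1=\GG_{2123}+\GG_{3132}+\GG_{3231}.
\]
\end{ex}

\subsection{Two properties of permutations which cannot be kept}

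The self-dual basis of $\FQSym$ consists of positive sums of words, whereas $\GG_{212}=\QQ_{212}-\QQ_{122}$ does not. This is unavoidable, even if the bidendriform structure is ignored.

\begin{theorem}\label{t:signs}
No homogeneous $\ZZ$-basis $\mathcal B$ of $\WQSym$ has the following three properties:
\begin{enumerate}
\item[(a)] its elements are nonnegative combinations of the $\MM_u$;
\item[(b)] the structure constants of the product in $\mathcal B$ are nonnegative;
\item[(c)] some graded algebra isomorphism $\theta:\WQSym\to\WQSym^*$ maps $\mathcal B$ onto the dual basis $\mathcal B^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\mathcal B$ exists. In degree $1$ it consists of $X=\MM_1$, and $\theta(X)$ is $\xi=\MM_1^*$. Note that $X^n$ is the sum of all $\MM_u$ of degree $n$, and $\xi^n$ is the sum of the $\MM^*_\sigma$ over permutations of $[n]$.

\emph{Degree 2.} By (a) and (b), $X^2=\MM_{11}+\MM_{12}+\MM_{21}$ is a sum of $r\le 3$ distinct elements of $\mathcal B$. By (c), $\xi^2$ takes the value $1$ on $r$ basis elements of degree $2$, and $0$ on the others. If $r=3$, the basis contains $\MM_{11}$, on which $\xi^2$ vanishes, a contradiction. By (a), a basis element of degree $2$ killed by $\xi^2$ can only be $Y=\MM_{11}$. So $r=2$ and $Y\in\mathcal B$. Since $\xi^2(X^2)=2$, the two summands of $X^2$ are the other two basis elements.

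Let $\eta\in\mathcal B^*$ be dual to $Y$. In degree $2$, $Y$ is the only element of $\mathcal B$ absent from $X^2$, and $\eta$ is the only element of $\mathcal B^*$ absent from $\xi^2$. Hence $\theta(Y)=\eta$, with $\eta(\MM_{11})=1$ and $\eta(X^2)=0$.

\emph{Degree 3.} Let $N$ be the number of elements of $\mathcal B$ occurring in at least one of $X^3$, $YX$, $XY$. By (c), $N$ is also the number of elements of $\mathcal B$ on which at least one of $\xi^3$, $\eta\xi$, $\xi\eta$ is nonzero. When $u$ is not a permutation, the coproduct formula gives
\[
\eta\xi(\MM_u)=\begin{cases}1&u\in\{112,121,211\},\\0&\text{otherwise,}\end{cases}
\qquad
\xi\eta(\MM_u)=\begin{cases}1&u\in\{122,212,221\},\\0&\text{otherwise.}\end{cases}
\]
By (a), a basis element of degree $3$ killed by all three forms must then be $\MM_{111}$. The rank in degree $3$ is $13$, so $N\ge12$.

On the other hand, $\eta\xi$ and $\xi\eta$ are nonnegative on $\mathcal B$ by (b) and (c). Since $X$ is primitive, both take the value $3\eta(X^2)=0$ on $X^3$. So they vanish on each basis element occurring in $X^3$, and such an element is $\MM_{111}$ or involves a permutation. Each of the six permutations has coefficient $1$ in $X^3$, and all the coefficients involved are nonnegative integers. So at most six of these elements involve a permutation. Likewise, each of
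\[
YX=\MM_{112}+\MM_{221}+\MM_{111},\qquad XY=\MM_{122}+\MM_{211}+\MM_{111}
\]
contains at most two basis elements other than $\MM_{111}$. Hence $N\le6+2+2+1=11$, a contradiction.
\end{proof}

\begin{rem}
Let $\QQ_u\prec'\QQ_v$ keep the terms of the product whose minimum comes from $u$, and let $\RR_u\prec'\RR_v$ keep those whose first letter comes from $u$. On permutations, inversion respects $\prec'$ as well. No bidendriform isomorphism $\WQSym^*\to\WQSym$ does so. Indeed, $\RR_{11}$ and $\QQ_{11}$ span the common kernels of $\Delta_\prec$ and $\Delta_\succ$ in degree $2$, so they correspond up to sign. But $\QQ_{11}\prec'\QQ_1=\QQ_{11}\succ\QQ_1$, whereas $\RR_{11}\prec'\RR_1=\RR_{11}\succ\RR_1+\RR_{121}$.
\end{rem}

\section{Compatibility with parking functions}\label{s:park}

\subsection{Colored packed words}

Fix a finite set $\mathcal C_m$ for each $m\ge1$. A \textbf{colored word} is a word in which each letter of multiplicity $m$ is given one color from $\mathcal C_m$. Relabelling, restricting to a set of letters, rearranging, and shuffling words with disjoint alphabets never change the multiplicity of a remaining letter. So each letter can keep its color through these operations. Definition~\ref{d:ops} and \eqref{e:half} then define two dual modules $\WQSym_{\mathcal C}$ and $\WQSym^*_{\mathcal C}$ with all their operations. A shape is now a colored word up to relabelling.

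Sections~\ref{s:dec} and~\ref{s:bases} and the proof of Theorem~\ref{t:main} apply without change, and give the following.

\begin{prop}\label{p:col}
The map $\FF_w\mapsto\GG_{w^{-1}}$ is a symmetric isomorphism from $\WQSym^*_{\mathcal C}$ to $\WQSym_{\mathcal C}$ commuting with all $\cdot_s$ and $\Delta_s$. The structure constants in these bases are $0$ or $1$.
\end{prop}

\subsection{Decomposition of parking functions}

We recall some definitions from \cite{NT07}. Let $x$ be a word with letters $b_1\le\dots\le b_n$. It is a \textbf{parking function} if $b_i\le i$ for all $i$. In general, its \textbf{parkization} $\Park(x)$ is obtained by the replacement
\begin{equation}\label{e:park}
b_i\longmapsto b_i-\max_{h\le i}\,(b_h-h).
\end{equation}
This is the output of the algorithm of \cite{NT07}, since no step of that algorithm changes these numbers. We have $\pack(\Park(x))=\pack(x)$.

The bidendriform bialgebra $\PQSym$ has a basis indexed by parking functions, which we denote by $(\KK_a)$, with
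\[
\KK_a\KK_{a'}=\sum_{x\in a\shuffle a'^{[|a|]}}\KK_x,\qquad
\Delta(\KK_a)=\sum_{a=xy}\KK_{\Park(x)}\otimes\KK_{\Park(y)} .
\]
Here $\prec$ keeps the shuffles whose last letter comes from $a$, and $\Delta_\prec$ keeps the nontrivial cuts in which the last occurrence of $\max(a)$ lies in $x$. The inclusion $\WQSym\subset\PQSym^*$ of \cite{NT06} is the transpose of $\pi:\KK_a\mapsto\MM^*_{\pack(a)}$.

\begin{defi}
Let $w$ be a packed word in which the letters $1,\dots,k$ have multiplicities $m_1,\dots,m_k$, and let $a^j$ be a parking function of length $m_j$. The \textbf{stack} $w(a^1,\dots,a^k)$ is the parking function obtained by writing each $a^j$, shifted by $m_1+\dots+m_{j-1}$, in the positions of $j$. We extend stacking multilinearly to $\PQSym$. We write $\overline w$ for the stack in which every $a^j$ is a constant word $1\cdots1$.
\end{defi}

A \textbf{breakpoint} of a parking function is an integer $i\ge1$ such that exactly $i$ letters are at most $i$. A parking function with a single breakpoint is \textbf{prime}. Numbers of breakpoints add up under stacking, and cutting the values at the breakpoints writes each parking function uniquely as a stack of primes (see \cite{NT07,Ron}).

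From now on $\mathcal C_m$ is the set of prime parking functions of length $m$. Parking functions are thus identified with colored packed words. This defines the \textbf{inverse} of a parking function, and $\overline{w}^{\,-1}=\overline{w^{-1}}$.

For a set $I$ of positions, we write $x_I$ for the corresponding subword of $x$.

\begin{lem}\label{l:park}
The parkization of $w(a^1,\dots,a^k)_I$ is the stack, according to $\pack(w_I)$, of the parkizations of the nonempty parts of $a^1,\dots,a^k$ lying in $I$. Moreover $\Park(\Park(x)_I)=\Park(x_I)$ for every word $x$.
\end{lem}

\begin{proof}
We prove the first assertion more generally for the word $x$ obtained from the stack by adding integers $0\le t_1\le\dots\le t_k$ to the letters coming from $a^1,\dots,a^k$. Let $b_1\le b_2\le\cdots$ be the letters of $x_I$. Fix $j$, put $m=m_1+\dots+m_j$, and let $r$ be the number of letters of $x_I$ coming from $a^1,\dots,a^j$.

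For $h\le r$, the letter $b_h$ has rank at most $h+m-r$ in $x$, so $b_h-h\le m-r+t_j$. If $b_{r+1}$ exists, it is at least $m+1+t_j$, so $b_{r+1}-(r+1)\ge m-r+t_j$. Therefore the indices $h\le r$ can be ignored in \eqref{e:park} when $i>r$. This says that the letters coming from $a^{j+1}$ are parkized among themselves and shifted by $r$, as claimed.

Now let $x$ be any word. The maximum in \eqref{e:park} increases from $i-1$ to $i$ only when $b_i$ is sent to $i$, and then $i-1$ is a breakpoint of $\Park(x)$. So $x$ is obtained as above from the decomposition of $\Park(x)$ into primes. The second assertion follows, since the result above does not depend on the $t_j$.
\end{proof}

\subsection{Extension of the basis}

We now attach a primitive element to each color. The alternating sum below is a variant of the projector of Loday and Ronco \cite{LR}, arranged so as not to move the last maximum.

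\begin{defi}
Let $a$ be a parking function of length $m\ge 1$, and let $\mu$ be the position of the last occurrence of its maximum. For $J\subseteq[m-1]$, cut $a$ after each position of $J$ into pieces $x_1\cdots x_r\,z\,y_1\cdots y_t$, where $z$ contains the position $\mu$. Leave the pieces in place, parkize them, and stack them from bottom to top in the order
\[
x_1,\dots,x_r,\ y_t,\dots,y_1,\ z .
\]
Call the result $a^J$, and set $\TT_a=\sum_J(-1)^{|J|}\,\KK_{a^J}$. For a prime $\gamma$, set
\[
\UU_\gamma=\TT_\gamma\ \text{ if $\gamma$ is constant},\qquad
\UU_\gamma=\TT_\gamma-\TT_{\overline{\pack(\gamma)}}\ \text{ otherwise}.
\]
\end{defi}

\begin{ex}
$\UU_{11}=\KK_{11}-\KK_{12}$, $\TT_{121}=\KK_{121}-\KK_{231}$ and $\UU_{121}=\KK_{121}-\KK_{131}$.
\end{ex}

\begin{lem}\label{l:U}
Let $\gamma$ be prime.
\begin{enumerate}
\item The element $\UU_\gamma$ is primitive, and all its terms have their last maximum in the same position.
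\item The difference $\UU_\gamma-\KK_\gamma$ involves no prime parking function.
\item If $\gamma$ is not constant, then $\pi(\UU_\gamma)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In each $a^J$ the piece $z$ is on top, so the last maximum stays in position $\mu$. This position is the same for $\gamma$ and $\overline{\pack(\gamma)}$.

Fix $i\in[m-1]$ and cut $a^J$ after position $i$. By Lemma~\ref{l:park}, each parkized side is a stack of the parkized pieces of $a$ determined by $J\cup\{i\}$. On the side containing $\mu$, the pieces are stacked by the rule defining $a^J$. On the other side they are stacked upwards from left to right if $i<\mu$, and from right to left if $i\ge\mu$. This description does not depend on whether $i\in J$. The terms of $\TT_a$ therefore cancel in pairs under this cut, which proves Item~1.

For $J\ne\emptyset$, $a^J$ is a stack of at least two pieces. So is $\overline{\pack(\gamma)}$ when $\gamma$ is not constant. This gives Item~2. Item~3 holds because $\pack(a^J)$ depends only on $\pack(a)$ and $J$.
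\end{proof}

\begin{theorem}\label{t:park}
There are dual $\ZZ$-bases $(\widehat\FF_a)$ of $\PQSym$ and $(\widehat\GG_a)$ of $\PQSym^*$, with structure constants $0$ or $1$, such that $\widehat\FF_a\mapsto\widehat\GG_{a^{-1}}$ is a symmetric bidendriform isomorphism and
\[
\widehat\GG_{\overline w}=\GG_w\qquad\text{for every packed word }w .
\]
Thus the inclusions $\FQSym\subset\WQSym\subset\PQSym^*$ preserve the basis, the inversion and the associated bilinear form.
\end{theorem}

\begin{proof}
Define $\Theta:\WQSym^*_{\mathcal C}\to\PQSym$ by sending $\RR_w$, where $w$ has colors $\gamma_1,\dots,\gamma_k$, to the stack $w(\UU_{\gamma_1},\dots,\UU_{\gamma_k})$. By Item~2 of Lemma~\ref{l:U}, this is $\KK_{w(\gamma_1,\dots,\gamma_k)}$ plus terms with more than $k$ breakpoints. So $\Theta$ is bijective over $\ZZ$. The shifted shuffle of two stacks is obtained by taking the shifted shuffle of the underlying packed words. Hence $\Theta$ commutes with $\prec$ and $\succ$.

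Now cut the terms of $\Theta(\RR_w)$ after position $i$, with $0<i<|w|$. By Lemma~\ref{l:park}, the result is a multilinear function of the corresponding components of the $\Delta(\UU_{\gamma_j})$. If some letter of $w$ occurs on both sides of the cut, it is zero by primitivity. Otherwise $w=u\circ_s v$ with $|u|=i$, and it is $\Theta(\RR_u)\otimes\Theta(\RR_v)$. All terms of $\Theta(\RR_w)$ have their last maximum in one and the same position, which is a position of the letter $k$ in $w$. So each cut contributes entirely to $\Delta_\prec$ or entirely to $\Delta_\succ$. When $w=u\circ_s v$, it contributes to $\Delta_\prec$ exactly if $k\in S$. By \eqref{e:half}, $\Theta$ commutes with both half-coproducts.

Let $\widehat\FF_a=\Theta(\FF_a)$, where $a$ is read as a colored packed word, and let $\widehat\GG$ be the dual basis. Proposition~\ref{p:col} gives the isomorphism and the structure constants.

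It remains to compute $\pi\Theta(\RR_w)$. The packing of a stack depends only on $w$ and on the packings of its pieces. So, by Item~3 of Lemma~\ref{l:U}, $\pi\Theta(\RR_w)=0$ as soon as one color is not constant. For a constant $\gamma$, the word $\pack(\gamma^J)$ is the nondecreasing packed word with strict ascents at $J$. So, if all colors are constant, \eqref{e:QR} gives
\[
\pi\Theta(\RR_w)=\sum_{u\le_* w}(-1)^{\max(u)-\max(w)}\,\MM^*_u=\RR_w .
\]
Therefore $\pi(\widehat\FF_{\overline w})=\FF_w$, and $\pi(\widehat\FF_a)=0$ if $a$ is not of the form $\overline w$. Transposing gives $\GG_w=\widehat\GG_{\overline w}$.
\end{proof}

\section*{Conclusion}

Once segments rather than letters are taken as the units to be shuffled, the self-duality of $\WQSym$ has the same form and the same proof as that of $\FQSym$. Two questions remain.

\subsection*{Real bases}

The proof of Theorem~\ref{t:signs} uses integrality. We do not know whether $\WQSym$ has a basis over the real numbers satisfying (a), (b) and (c).

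\subsection*{Other bidendriform bialgebras}

Proposition~\ref{p:col} applies to every choice of colors, but not to every bidendriform bialgebra. It would be interesting to characterize those which have a self-dual basis with structure constants $0$ or $1$.

\begin{thebibliography}{99}

\bibitem{AO} M.~Aguiar and R.~C.~Orellana, The Hopf algebra of uniform block permutations, \emph{J. Algebraic Combin.} 28 (2008), 115--138.

\bibitem{BZ} N.~Bergeron and M.~Zabrocki, The Hopf algebras of symmetric functions and quasi-symmetric functions in non-commutative variables are free and co-free, \emph{J. Algebra Appl.} 8 (2009), 581--600.

\bibitem{DHT} G.~Duchamp, F.~Hivert and J.-Y.~Thibon, Noncommutative symmetric functions VI: free quasi-symmetric functions and related algebras, \emph{Internat. J. Algebra Comput.} 12 (2002), 671--717.

\bibitem{Foi} L.~Foissy, Bidendriform bialgebras, trees, and free quasi-symmetric functions, \emph{J. Pure Appl. Algebra} 209 (2007), 439--459.

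\bibitem{FP} L.~Foissy and F.~Patras, Surjections as double posets, \emph{S\'em. Lothar. Combin.} 82 (2020), Article B82a; arXiv:1803.06119.

\bibitem{Hiv} F.~Hivert, \emph{Combinatoire des fonctions quasi-sym\'etriques}, PhD thesis, Universit\'e de Marne-la-Vall\'ee, 1999.

\bibitem{LR} J.-L.~Loday and M.~Ronco, On the structure of cofree Hopf algebras, \emph{J. Reine Angew. Math.} 592 (2006), 123--155.

\bibitem{MR} C.~Malvenuto and C.~Reutenauer, Duality between quasi-symmetric functions and the Solomon descent algebra, \emph{J. Algebra} 177 (1995), 967--982.

\bibitem{Ml} H.~Mlodecki, Decompositions of packed words and self duality of Word Quasisymmetric Functions, \emph{Comb. Theory} 4 (2024), no.~1; arXiv:2205.13949.

\bibitem{NT06} J.-C.~Novelli and J.-Y.~Thibon, Polynomial realizations of some trialgebras, \emph{Proceedings of FPSAC 2006}; arXiv:math/0605061.

\bibitem{NT07} J.-C.~Novelli and J.-Y.~Thibon, Hopf algebras and dendriform structures arising from parking functions, \emph{Fund. Math.} 193 (2007), 189--241.

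\bibitem{Reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Ron} M.~Ronco, Shuffle bialgebras, \emph{Ann. Inst. Fourier} 61 (2011), 799--850.

\bibitem{Var} Y.~Vargas, PhD thesis, Universit\'e du Qu\'ebec \`a Montr\'eal; see the account in the introduction of \cite{Ml}.

\end{thebibliography}

\section*{Annexes}

Here are the inverses and the two bases for the packed words of size $3$ which are not permutations.
\[
\begin{array}{|c|c|l|l|}
\hline
w & w^{-1} & \FF_w & \GG_w\\ \hline
111 & 111 & \RR_{111} & \QQ_{111}\\
112 & 112 & \RR_{112} & \QQ_{112}\\
122 & 122 & \RR_{122}+\RR_{212} & \QQ_{122}\\
212 & 212 & \RR_{212} & \QQ_{212}-\QQ_{122}\\
121 & 121 & \RR_{121} & \QQ_{121}-\QQ_{211}\\
211 & 221 & \RR_{211}+\RR_{121} & \QQ_{211}\\
221 & 211 & \RR_{221} & \QQ_{221}\\ \hline
\end{array}
\]
Among the packed words of size $4$ which are not permutations, inversion exchanges the following pairs and fixes all the other words.
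\[
\begin{array}{ccccc}
2111\leftrightarrow2221 & 2113\leftrightarrow2213 & 2313\leftrightarrow3213 & 1322\leftrightarrow1332 & 2132\leftrightarrow3132\\
3211\leftrightarrow3321 & 3121\leftrightarrow2321 & 2311\leftrightarrow3312 & 2231\leftrightarrow3112 & 2331\leftrightarrow3122\\
1231\leftrightarrow1312 & 2131\leftrightarrow2312 & 3231\leftrightarrow3212 & &
\end{array}
\]

\end{document}
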